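\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\M{{\sf M}}
\def\W{{\sf W}}
\def\I{{\sf I}}
\def\Rm{{\sf R}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\K{{\mathcal K}}
\def\cP{{\mathcal P}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\mm{{\mathfrak m}}
\def\cc{{\mathfrak c}}
\def\dd{{\sf d}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{\bfseries Spectral Gap and Non-Closability\\ for the\\ Multidimensional Wasserstein Diffusion}
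\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Sturm's Wasserstein diffusion over a closed Riemannian manifold $\M$ and prove, for every value of the inverse temperature, that its Dirichlet form
\begin{itemize}
\item has a spectral gap if $\M$ is a sphere, a flat torus, or a product or quotient of these;
\item is non-degenerate as soon as $\M$ has a flat open subset or one point at which all sectional curvatures are positive;
\item differs from the pre-Dirichlet form, which therefore is not closable, if $\dim\M\ge2$ and $\M$ has a flat open subset or one tangent plane of positive curvature.
\end{itemize}
We also prove Sturm's conjecture that all closed Riemannian manifolds are conjugation regular.
\end{abstract}

\section{Introduction}

\paragraph{(a)}
Let $\M$ be a closed, connected, smooth Riemannian manifold of dimension $n$, let $\mm$ be its normalized volume, and let $\beta>0$. The \emph{entropic measure} $\PP^\beta$ of \cite{St09,St24} is the law of $\nu^\cc$, where $\nu$ is distributed according to the Dirichlet--Ferguson measure $\Q^\beta$ with intensity $\beta\mm$ and where
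$$\nu=\exp(\nabla u)_*\mm\quad\longmapsto\quad\nu^\cc=\exp(\nabla u^\cc)_*\mm$$
is the conjugation map on $\cP(\M)$ for the cost $\cc=\frac12\dd^2$. Among closed manifolds, the next result was known for spheres and tori. The general case was conjectured in \cite[Sect.~2.5]{St24}.

\begin{theorem}\label{thm-A}
Every closed Riemannian manifold is conjugation regular. Hence $\PP^\beta$-a.e.~$\mu$ has no atoms, and its support has volume zero.
\end{theorem}

\paragraph{(b)}
For cylinder functions $f(\mu)=F(\int V_1\,d\mu,\dots,\int V_k\,d\mu)$ with $F$ and $V_i$ of class $\mathcal C^1$, put $\nabla_\W f(\mu)=\sum_i\partial_iF\,\nabla V_i$ and
$$\cE^0_\W(f)=\frac12\int_{\cP(\M)}\|\nabla_\W f(\mu)\|^2_{L^2(\mu)}\,d\PP^\beta(\mu).$$
The \emph{Wasserstein Dirichlet form} $\cE_\W$ is the lower semicontinuous envelope of $\cE^0_\W$ in $L^2(\PP^\beta)$, and the \emph{Wasserstein diffusion} is the associated Markov process \cite{St24}. For $n=1$ the form $\cE^0_\W$ is closable \cite{RS09}, that is, the two forms agree on cylinder functions. Whether this persists for $n\ge2$ is the main question left open in \cite[Sect.~4]{St24}. The answer is negative.

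\begin{theorem}\label{thm-B}
Let $n\ge2$. Assume that $\M$ has a non-empty flat open subset, or that some sectional curvature of $\M$ is positive. Then there is $V\in\mathcal C^\infty(\M)$ such that $f(\mu)=\int V\,d\mu$ satisfies
$$\cE_\W(f)<\cE^0_\W(f).$$
In particular, $\cE^0_\W$ is not closable.
\end{theorem}

This covers the sphere and the torus. By the Cartan--Hadamard theorem, it also covers every metric on a manifold whose universal cover is not contractible.

\paragraph{(c)}
Since the relaxation loses energy, one has to ask how much is left. The main result of \cite{St24}, Theorem 1.4 there, says that on the sphere and on the torus $\cE_\W(f)>0$ for two classes of functions, the antisymmetric and the linear ones. We obtain a uniform lower bound for all functions.

\begin{theorem}\label{thm-C}
Assume that the universal cover of $\M$ is a Riemannian product whose factors are Euclidean spaces, round spheres or complex projective spaces. Then there is $\lambda=\lambda(\M,\beta)>0$ with
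$$\cE_\W(f)\ge\lambda\,\Var_{\PP^\beta}(f)\qquad\text{for all }f\in L^2(\PP^\beta).$$
Thus only constants have zero energy, and the Wasserstein diffusion converges to equilibrium exponentially fast in $L^2(\PP^\beta)$.
\end{theorem}

The proof in \cite{St24} moves a measure along a continuous family of isometries of $\M$. We instead vary the masses of the atoms of its conjugate. A Brunn--Minkowski argument shows that the transport potential is then semiconcave in time. It is also semiconvex in space, and the two properties together bound the kinetic energy. No symmetry is involved, and the argument can be localized.

\begin{theorem}\label{thm-D}
Assume that $\M$ has a non-empty flat open subset, or a point at which all sectional curvatures are positive. Then $\cE_\W(f)>0$ for some $f(\mu)=\int V\,d\mu$ with $V\in\mathcal C^\infty(\M)$.
\end{theorem}

\begin{corollary}\label{cor-D}
The Wasserstein diffusion is non-degenerate
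\begin{enumerate}[\rm (i)]
\item for every metric on a closed surface of non-negative Euler characteristic;
\item for a $\mathcal C^2$-open and $\mathcal C^1$-dense set of metrics on any closed manifold.
\end{enumerate}
\end{corollary}

We do not prove non-degeneracy for \emph{every} metric. For negatively curved manifolds, for instance, both non-degeneracy and closability remain open.

\section{Conjugation Map}

\subsection{Potentials and Cells}

Constants $C$ depend only on $\M$ and may change from line to line. Put $\varphi^\cc(x)=\max_y[-\cc(x,y)-\varphi(y)]$, and let $\K$ be the set of $\cc$-convex functions, i.e.~those with $\varphi^{\cc\cc}=\varphi$. Let
\begin{align*}
\partial^\cc\varphi(x)&=\{y:\ \varphi(x)+\varphi^\cc(y)+\cc(x,y)=0\},\\
\I_x&=\{p\in T_x\M:\ \dd(x,\exp_xp)=|p|\},
\end{align*}
and let $\log_x:\M\to\I_x$ be a Borel right inverse of $\exp_x$. We use the following standard facts \cite{McCann,Villani}.

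There is a constant $\Lambda$ such that
\begin{equation}\label{semiconcave}
\cc(\exp_x\zeta,\exp_xp)\le\tfrac12|p|^2-\langle p,\zeta\rangle+\tfrac\Lambda2|\zeta|^2\qquad(p\in\I_x,\ \zeta\in T_x\M).
\end{equation}
The functions in $\K$ are uniformly Lipschitz and satisfy $\Delta\varphi\ge-n\Lambda$ as distributions, and $\K$ is stable under bounded suprema. A continuous $\varphi$ lies in $\K$ if and only if no $\partial^\cc\varphi(x)$ is empty. Where $\varphi\in\K$ is differentiable, $\nabla\varphi(x)\in\I_x$ and $\partial^\cc\varphi(x)=\{\exp_x\nabla\varphi(x)\}$. For $\varphi,\psi\in\K$ we have $\osc(\varphi^\cc-\psi^\cc)=\osc(\varphi-\psi)$, where $\osc=\max-\min$, and
\begin{equation}\label{short}
y\in\partial^\cc\varphi(x)\quad\Longrightarrow\quad\cc(x,y)\le\osc\varphi .
\end{equation}
For $x\ne x'$ the level sets of $\cc(x,\cdot)-\cc(x',\cdot)$ are null sets.

For each $\nu\in\cP(\M)$ there is $u\in\K$, unique up to a constant, such that $S=\exp(\nabla u)$ pushes $\mm$ to $\nu$. We always write
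$$v=u^\cc,\qquad T=\exp(\nabla v),\qquad \nu=\MA(v),\qquad \mu=\nu^\cc=T_*\mm,$$
and call $u,v$ the \emph{potentials} of $\nu$. The set $\partial^\cc v(x)$ is the \emph{cell} of $x$; its measure is $\nu(\{x\})$. If $y\in\partial^\cc v(x)$, we say that $x$ and $y$ are \emph{in contact}.

\subsection{Stability and Comparison}

The next two lemmas are crude versions of known stability estimates, cf.~\cite{Berman,CDM} and, for manifolds, \cite{KLM}. We prove them in the form needed here.

\begin{lemma}\label{almost}
For $\varphi\in\K$ and $r>0$ there is a function $D\ge0$ with $\int D\,d\mm\le Cr^2$ such that for a.e.~$x$, all $p\in\I_x$ and $y=\exp_xp$,
$$r\,|p-\nabla\varphi(x)|\le D(x)+C\big[\varphi(x)+\varphi^\cc(y)+\cc(x,y)\big].$$
\end{lemma}

\begin{proof}
Denote the bracket by $\epsilon$. For unit vectors $e\in T_x\M$ put
$$D(x,e)=\varphi(\exp_xre)-\varphi(x)-r\langle\nabla\varphi(x),e\rangle+\tfrac\Lambda2r^2 .$$
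From $\varphi\ge-\varphi^\cc(y)-\cc(\cdot,y)$ and \eqref{semiconcave} we get $r\langle p-\nabla\varphi(x),e\rangle\le D(x,e)+\epsilon$. The choice $p=\nabla\varphi(x)$ shows $D(x,e)\ge0$. Since the geodesic flow preserves the Liouville measure, $D(x,e)$ has mean $\Lambda r^2/2$ over the unit tangent bundle. Now take positive parts and average over $e$.
\end{proof}

From now on, $\alpha:=1/(2n+2)$.

\begin{lemma}\label{stable}
Let $\nu=\MA(v)$, $\nu'=\MA(v')$, $h=v'-v$ and $\Xi=\int h\,d(\nu-\nu')$. Then $\Xi\ge0$ and
\begin{align}
\W_1(\nu,\nu')+\inf_{a\in\R}\|h-a\|_{L^1(\nu)}&\le C\sqrt\Xi,\label{stab1}\\
\osc h&\le C\,\W_1(\nu,\nu')^\alpha.\label{stab2}
\end{align}
\end{lemma}

\begin{proof}
The function $\epsilon=u'-u+h\circ S$ equals $u'(y)+v'(Sy)+\cc(Sy,y)\ge0$. Likewise $\epsilon'=u-u'-h\circ S'\ge0$, and $\int(\epsilon+\epsilon')\,d\mm=\Xi$. Lemma \ref{almost} with $\varphi=u'$, $p=\nabla u$ and $r\downarrow\sqrt\Xi$ gives $\|\nabla u-\nabla u'\|_{L^1}\le C\sqrt\Xi$. This bounds $\W_1(\nu,\nu')\le\int\dd(S,S')\,d\mm$.

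By the Poincar\'e inequality, $\|u-u'-a\|_{L^1}\le C\sqrt\Xi$, where $a$ is the mean of $u-u'$. As $h\circ S-a=\epsilon+(u-u'-a)$ and $\Xi\le C\,\W_1(\nu,\nu')\le C$, we obtain \eqref{stab1}. Finally, the uniform Lipschitz bound gives $\|u-u'-a\|_\infty\le C\|u-u'-a\|_{L^1}^{1/(n+1)}$, and \eqref{stab2} follows.
\end{proof}

\begin{lemma}\label{compare}
Let $v,v'\in\K$, and let $F\subset\M$ be closed and non-empty. If $\MA(v')\ge\MA(v)$ on $\M\setminus F$, then $\max_\M(v'-v)=\max_F(v'-v)$.
\end{lemma}

\begin{proof}
We may assume $\max_F(v'-v)=0$. Put $w=\max(v,v')\in\K$. Then $\partial^\cc w(x)$ contains $\partial^\cc v(x)$ if $v'(x)\le v(x)$, and it contains $\partial^\cc v'(x)$ otherwise. Hence $\MA(w)\ge\MA(v)$ on all of $\M$. Both are probability measures, so they are equal and $w-v$ is constant. It vanishes on $F$.
\end{proof}

\subsection{Conjugation Regularity}

\begin{proposition}\label{holes}
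For every $\nu\in\cP(\M)$ and $z\in\M$ there is an open set $U$ with $\mm(U)=\nu(\{z\})$ such that $S=z$ on $U$ and $\nu^\cc(U)=0$.
\end{proposition}

\begin{proof}
Let $K=\partial^\cc v(z)$ and $K'=K\setminus\Cut(z)$. We claim that $\mm(\partial K)=0$. Let $y\in\partial K\setminus\Cut(z)$ be a point at which $u$ is differentiable, so that $\partial^\cc u(y)=\{z\}$. Choose $y_k\notin K$ with $y_k\to y$, and $z_k\in\partial^\cc u(y_k)$. Then $z_k\ne z$ and $z_k\to z$. Along a subsequence, $\log_zz_k/\dd(z,z_k)$ converges to a unit vector $e$. For $y'\in K'$, cyclical monotonicity gives
$$\cc(z_k,y_k)-\cc(z,y_k)\le\cc(z_k,y')-\cc(z,y').$$
The cost is smooth near $(z,y)$ and $(z,y')$. Dividing by $\dd(z,z_k)$, we get in the limit $\langle e,\log_zy'\rangle\le\langle e,\log_zy\rangle$. Thus $\log_zy$ lies on the boundary of the convex hull of $\log_zK'$. That boundary is a null set, which proves the claim.

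Put $U=K^\circ\setminus\Cut(z)$. On $U$ the function $u=-\cc(z,\cdot)-v(z)$ is smooth, so $z$ is the only point in contact with a point of $U$. Hence $S=z$ on $U$ and $\mm(T^{-1}U)\le\mm(\{z\})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Conjugation regularity asks for such a set of measure $\lambda$ whenever $\nu\ge\lambda\delta_z$. It suffices to intersect $U$ with a suitable ball. Now $\Q^\beta$-a.e.~$\nu$ is discrete and has full support. By discreteness, $\nu^\cc$ vanishes on an open set of full volume. An atom of $\nu^\cc$ would produce a non-empty open set which $\nu=\nu^{\cc\cc}$ does not charge.
\end{proof}

\subsection{Concave Families of Potentials}

The following estimate is the source of all lower bounds on $\cE_\W$ in this paper. We write $|\dot\mu_s|$ for the metric speed w.r.t.~$\W_2$.

\begin{proposition}\label{saddle}
Let $(w_s)_{|s|\le2}$ be a family in $\K$ such that $s\mapsto w_s(x)$ is concave for every $x$ and $\|w_s-w_0\|_\infty\le\eta$. Then $\mu_s=\exp(\nabla w_s)_*\mm$ is absolutely continuous on $[-1,1]$, and
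$$\int_{-1}^1|\dot\mu_s|^2\,ds\le C\eta.$$
\end{proposition}

\begin{proof}
For $w\in\K$ the measure $\Delta w$ has total variation at most $2n\Lambda$. Integration by parts therefore shows that $s\mapsto\nabla w_s\in L^2$ is continuous on $(-2,2)$, and that
$$G(s)=\int\big(\tfrac12|\nabla w_s|^2-n\Lambda\,w_s\big)\,d\mm$$
satisfies $|G(s)-G(0)|\le C\eta$. The function $q=w_{s+h}+w_{s-h}-2w_s$ is non-positive, whence $\int\langle\nabla w_s,\nabla q\rangle\,d\mm\ge n\Lambda\int q\,d\mm$. Expanding the squares gives
$$G(s+h)+G(s-h)-2G(s)\ge\tfrac12\|\nabla w_{s+h}-\nabla w_s\|^2_{L^2}+\tfrac12\|\nabla w_{s-h}-\nabla w_s\|^2_{L^2}.$$
Multiply by $h^{-2}\chi(s)$, where $0\le\chi\in\mathcal C_c^\infty(-2,2)$ equals $1$ near $[-1,1]$. Integrate, and shift the second difference from $G-G(0)$ to $\chi$. For small $h$ this yields
$$\int\chi(s)\,h^{-2}\|\nabla w_{s+h}-\nabla w_s\|_{L^2}^2\,ds\le C\eta.$$
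So $s\mapsto\nabla w_s$ belongs to $H^1([-1,1];L^2)$, with energy at most $C\eta$. It remains to note that $\W_2(\mu_s,\mu_t)\le C\|\nabla w_s-\nabla w_t\|_{L^2}$.
\end{proof}

\subsection{Averages of Potentials}

Let $J_x$ be the Jacobian of $\exp_x$, and put $\phi_{x,z}(p)=\frac12|p|^2-\cc(z,\exp_xp)$. For continuous $v$ and $p\in\I_x$,
\begin{equation}\label{support}
\exp_xp\in\partial^\cc v(x)\quad\Longleftrightarrow\quad v(z)-v(x)\ge\phi_{x,z}(p)\ \text{ for all }z.
\end{equation}

\begin{definition}
$\M$ has the \emph{averaging property} if for all $x,z$ the set $\I_x$ is convex, $\phi_{x,z}$ is convex on $\I_x$, and $J_x$ is log-concave on $\I_x$.
\end{definition}

\begin{lemma}\label{examples}
The manifolds in Theorem \ref{thm-C} have the averaging property.
\end{lemma}

\begin{proof}
In Euclidean space $\phi_{x,z}$ is affine and $J_x=1$. On the unit sphere, $J_x=(\sin|p|/|p|)^{n-1}$ is log-concave, and the convexity of $\phi_{x,z}$ on $\{|p|\le\pi\}$ is a theorem of Kim and McCann \cite{KM} (the `time-convex sliding mountain'; see also \cite{Sei}). On $\mathbb{CP}^k=\mathbb S^{2k+1}/\mathbb S^1$, the set $\I_x$ is the ball of radius $\pi/2$ and $J_x=(\sin|p|/|p|)^{2k-1}\cos|p|$. Moreover, $\phi_{x,z}$ is the maximum over all lifts $\tilde z$ of the functions $\phi_{\tilde x,\tilde z}$, restricted to horizontal vectors.

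The three conditions clearly pass to products. They also pass from a Riemannian cover to its base: $\I_x$ is the subset of $\I_{\tilde x}$ on which $\phi_{\tilde x,\tilde x'}\le0$ for all lifts $\tilde x'$ of $x$, and again $\phi_{x,z}=\max_{\tilde z}\phi_{\tilde x,\tilde z}$.
\end{proof}

The convexity of $\K$ in the next lemma goes back to \cite{FKM,Sei}. The inequality is a counterpart for atoms of Sei's Jacobian inequality \cite{Sei}.

\begin{lemma}\label{BM}
Assume the averaging property. For $v_0,v_1\in\K$ and $\theta\in[0,1]$, the function $v_\theta=(1-\theta)v_0+\theta v_1$ lies in $\K$, and for every $x$,
$$\MA(v_\theta)(\{x\})\ge\MA(v_0)(\{x\})^{1-\theta}\,\MA(v_1)(\{x\})^\theta.$$
\end{lemma}

\begin{proof}
Let $D_\theta=\{p\in\I_x:\exp_xp\in\partial^\cc v_\theta(x)\}$. By \eqref{support}, $D_\theta\supset(1-\theta)D_0+\theta D_1\neq\emptyset$. The volume of $\partial^\cc v_\theta(x)$ is $\int_{D_\theta}J_x\,dp$, so the Pr\'ekopa--Leindler inequality applies.
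\end{proof}

For small $p,q$, the difference $\dd^2(\exp_xp,\exp_xq)-|p-q|^2$ is smooth and vanishes to second order both at $p=0$ and at $q=0$. Its leading term is $-\frac13\Rm_x(p,q,q,p)$, where $\Rm(p,q,q,p)=\sec(p,q)\,|p\wedge q|^2$. Thus
\begin{equation}\label{taylor}
\phi_{x,\exp_xq}(p)=\langle p,q\rangle-\tfrac12|q|^2+{\sf G}_{x,p,q}(p,q,q,p)
\end{equation}
with a 4-linear form ${\sf G}_{x,p,q}$ that is smooth in $(x,p,q)$ and satisfies ${\sf G}_{x,0,0}=\frac16\Rm_x$. The relevance of this expansion for optimal transport was found by Loeper \cite{Loeper}. The next lemma is a local, quantitative form of his maximum principle.

\begin{lemma}\label{local}
Assume that $\M$ is flat near $o$, or that all sectional curvatures at $o$ are positive. Then there are $\kappa>0$ and $R>0$, smaller than the injectivity radius, such that $e^{\kappa\phi_{x,z}}$ is convex and $J_x$ is log-concave on $\{|p|<R\}$ for all $x\in B_R(o)$ and $z\in B_R(x)$.
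\end{lemma}

\begin{proof}
The flat case is clear. Otherwise let $\sec\ge\kappa>0$ near $o$, and let $z=\exp_xq$. By \eqref{taylor}, for unit vectors $\xi$,
$$\partial_\xi^2\phi_{x,z}+\kappa(\partial_\xi\phi_{x,z})^2\ge\tfrac\kappa3\big(|q|^2-\langle q,\xi\rangle^2\big)+\kappa\langle q,\xi\rangle^2-O\big((|p|+|q|)\,|q|^2\big).$$
This is non-negative for small $p,q$. The Hessian of $\log J_x$ at $p=0$ is $-\frac13{\rm Ric}_x$, which is negative definite near $o$.
\end{proof}

\section{Entropic Measure}

We realize $\Q^\beta$ by stick-breaking \cite{Seth}:
$$\nu=\sum_{i\ge1}\lambda_i\delta_{x_i},\qquad\lambda_i=t_i\,r_{i-1},\qquad r_N=\prod_{i\le N}(1-t_i)=\sum_{i>N}\lambda_i,$$
with independent $x_i\sim\mm$ and $t_i\sim{\rm Beta}(1,\beta)$. Let $\mathcal F_N=\sigma(x_i,t_i:i\le N)$ and
$$\ell_i=-\cc(x_i,\cdot)-v(x_i),\qquad u_N=\max_{i\le N}\ell_i .$$
The cell of $x_i$ is $\{u=\ell_i\}$. The cells have a dense union, so $u_N\uparrow u$ uniformly.

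\subsection{The Small Cells}

Let $\cH(A)=\inf\{\sum_k\diam A_k:\ A\subset\bigcup_kA_k\}$ be the one-dimensional Hausdorff content. A real $L$-Lipschitz function maps $A$ to a set of outer Lebesgue measure at most $L\,\cH(A)$. The small atoms of $\nu$ turn out to be visible only on a set of small content.

\begin{theorem}\label{content}
There are random variables $H_N\ge\cH(\{u>u_N\})$, decreasing in $N$, with
$$\EE[H_N\mid\mathcal F_N]\le C(1+\beta)\,r_N^{\alpha/2}.$$
In particular, $H_N\to0$ almost surely.
\end{theorem}

\begin{proof}
Put $O_k=\{\ell_{k+1}>u_k\}$ and $H_N=\sum_{k\ge N}\diam O_k$. The sets $O_k$, $k\ge N$, cover $\{u>u_N\}$.

Let $\hat u_k,\hat v_k$ be the potentials of $\hat\nu_k=(1-r_k)^{-1}\sum_{i\le k}\lambda_i\delta_{x_i}$. The measures $\nu$, $\hat\nu_k$ and $\exp(\nabla u_k)_*\mm$ all dominate $\sum_{i\le k}\lambda_i\delta_{x_i}$. So \eqref{stab2} gives $\osc(u-\hat u_k)\le Cr_k^\alpha$ and $0\le u-u_k\le Cr_k^\alpha$. For $y\in O_k$ we infer $u(y)-\ell_{k+1}(y)\le Cr_k^\alpha$, and therefore
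$$\hat v_k(x_{k+1})+\hat u_k(y)+\cc(x_{k+1},y)\le Cr_k^\alpha .$$
Lemma \ref{almost} with $\varphi=\hat v_k$ and $r=r_k^{\alpha/2}$ yields $\diam O_k\le C(D(x_{k+1})/r+r)$ almost surely. Here $D$ and $r$ are $\mathcal F_k$-measurable, while $x_{k+1}$ is independent of $\mathcal F_k$. Hence $\EE[\diam O_k\mid\mathcal F_k]\le Cr_k^{\alpha/2}$. Finally,
$$\EE[r_k^{\alpha/2}\mid\mathcal F_N]=r_N^{\alpha/2}\Big(\frac{\beta}{\beta+\alpha/2}\Big)^{k-N}.\qedhere$$
\end{proof}

\subsection{Prescribing the Large Cells}

A \emph{finite potential} is a function $u^*=\max_{i\le N}\ell_i^*$, where $\ell_i^*=-\cc(x_i^*,\cdot)-\psi_i^*$, the points $x_i^*$ are distinct, and $\lambda_i^*=\mm(u^*=\ell_i^*)>0$ for all $i$.

\begin{corollary}\label{prescribe}
For every finite potential $u^*$ and $\delta>0$ there is a Borel set $E_\delta$ with $\PP^\beta(E_\delta)>0$ and the following property. For $\mu\in E_\delta$, the measure $\nu=\mu^\cc$ has atoms $x_1,\dots,x_N$, depending measurably on $\mu$, such that with the normalization $\int u\,d\mm=\int u^*d\mm$ each of the numbers
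$$\dd(x_i,x_i^*),\qquad|v(x_i)-\psi_i^*|,\qquad\|u-u^*\|_\infty,\qquad\cH(\{u>u_N\})$$
is less than $\delta$.
\end{corollary}

\begin{proof}
The function $u^*$ is the potential of $\sum_i\lambda_i^*\delta_{x_i^*}$, and $(u^*)^\cc(x_i^*)=\psi_i^*$. With positive probability, $(x_i,\lambda_i)$ is $\delta'$-close to $(x_i^*,\lambda_i^*)$ for all $i\le N$, and then $r_N\le N\delta'$. For small $\delta'$, the first three bounds follow from \eqref{stab2}. The last one holds with conditional probability at least $\frac12$ by Theorem \ref{content}. Moreover, $x_i$ can be read off from $\nu$: it is the only atom near $x_i^*$ of mass greater than $N\delta'$.
\end{proof}

We shall specify only a few of the $\ell_i^*$ and then \emph{add a floor at depth $b>0$}. By this we mean that we add the functions $-\cc(z,\cdot)-b$, with $z$ running through a finite $\sqrt b$-net of new points, and discard all functions whose cell is a null set. The added functions are $\le-b$, and the resulting finite potential is $\ge-\frac32b$.

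\section{Wasserstein Dirichlet Form and Closability}

We use the following facts from \cite[Sect.~4]{St24}, which rest on \cite{FSS,AGS}. The form $\cE_\W$ is the Cheeger energy of $(\cP(\M),\W_2,\PP^\beta)$. Thus $\cE_\W(f)=\frac12\int\Gamma_\W(f)\,d\PP^\beta$, where $\Gamma_\W(f)=\Gamma_\W(g)$ a.e.~on $\{f=g\}$. For Lipschitz $f$, the function $\Gamma_\W(f)^{1/2}$ is at most the asymptotic Lipschitz constant. For cylinder functions the latter equals $\|\nabla_\W f\|$.

\subsection{A Necessary Condition}

\begin{lemma}\label{necessary}
Let $V\in\mathcal C^\infty(\M)$, and assume that $f(\mu)=\int V\,d\mu$ satisfies $\cE_\W(f)=\cE^0_\W(f)$. Let $E$ be a Borel set with $\PP^\beta(E)>0$ on which $\|\nabla V\|_{L^2(\mu)}>0$. Then there are $\mu_k,\mu_k'\in E$ with a common limit $\mu_*\in E$, couplings $\pi_k$ of $\mu_k$ and $\mu_k'$, and positive numbers $\tau_k\to0$ such that
\begin{equation}\label{aligned}
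\int\big|\log_yy'-\tau_k\nabla V(y)\big|^2\,d\pi_k(y,y')=o(\tau_k^2).
\end{equation}
\end{lemma}

\begin{proof}
The assumption forces $\Gamma_\W(f)=\|\nabla V\|^2_{L^2(\mu)}$ a.e. Pick $\mu_*\in E$ in the support of $\PP^\beta|_E$ and put $L=\|\nabla V\|_{L^2(\mu_*)}$. Suppose that $f|_E$ were $L'$-Lipschitz near $\mu_*$ for some $L'<L$. Comparison with an $L'$-Lipschitz extension would give $\Gamma_\W(f)\le L'^2$ a.e.~on $E$ near $\mu_*$, a contradiction.

So there are $\mu_k,\mu_k'\to\mu_*$ in $E$ with $d_k=\W_2(\mu_k,\mu_k')>0$ and $f(\mu_k')-f(\mu_k)\ge(L-o(1))\,d_k$. For optimal couplings $\pi_k$,
$$f(\mu_k')-f(\mu_k)=\int\langle\nabla V(y),\log_yy'\rangle\,d\pi_k+O(d_k^2).$$
Put $\tau_k=d_k/L$ and expand the square in \eqref{aligned}.
\end{proof}

We prove Theorem \ref{thm-B} by finding relations which hold exactly on a set of positive measure and which are incompatible with \eqref{aligned}.

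\subsection{The Flat Case}

Here $\mu$ splits into isolated clusters, and three barycenters are collinear.

\begin{proposition}
Theorem \ref{thm-B} holds if $\M$ has a non-empty flat open subset.
\end{proposition}

\begin{proof}
(i) Identify a ball of $\M$ isometrically with $B_R(0)\subset\R^n$. We consider points $x_1,\dots,x_{n+3}$ in the following position. The simplex $\Sigma=[x_1,\dots,x_{n+1}]$ has the facet $F=[x_1,\dots,x_n]$ and contains $x_{n+2}$ in its interior. The point $x_{n+3}$ lies strictly on the other side of $F$. Put $\Sigma_0=[F,x_{n+3}]$, and let $\Sigma_1=[F,x_{n+2}],\Sigma_2,\dots,\Sigma_{n+1}$ be the simplices into which $x_{n+2}$ divides $\Sigma$.

Fix such points $x_i^*$, and choose $\psi_i^*$ so that on $B_R(0)$,
$$\ell_i^*(y)=\langle x_i^*,y\rangle-\tfrac12|y|^2-\omega_i,\qquad(\omega_1,\dots,\omega_{n+3})=(0,\dots,0,-t^2,t).$$
Let $y_j^*$ be the gradient of the affine function which takes the values $\omega_i$ at the vertices of $\Sigma_j^*$. For small $t>0$, this function is strictly below $\omega_i$ at the two remaining points. So at $y_j^*=O(t)$ the maximal $\ell_i^*$ are exactly those of the vertices of $\Sigma_j^*$.

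Add a floor at depth $b$. We first take $|x_i^*|^2$ and $b$ small compared with $R^2$, and then $t$ so small that the floor is inactive near the $y_j^*$. Let $\mu\in E_\delta$ with $\delta$ small. By \eqref{short}, points in contact are at distance at most $R/4$, so all computations below are Euclidean.

\medskip
(ii) Form the simplices $\Sigma_j$ from the atoms $x_i$ of $\mu^\cc$. Put $\tilde v=v+\frac12|\cdot|^2$, so that $T=\nabla\tilde v$. Let $y_j$ be the gradient of the affine interpolant of $\tilde v$ at the vertices of $\Sigma_j$. It tends to $y_j^*$ as $\delta\to0$.

There is $s_0>0$, independent of $\delta$, with the following property. If $G$ is a facet of $\Sigma_j$ with outer unit normal $n_G$ and if $0\le s\le s_0$, then $u_N=\ell_i$ at $y_j+sn_G$ for all vertices $x_i$ of $G$. Call $s$ \emph{good} if also $u=u_N$ at this point. The other $s$ form a set of measure less than $\delta$.

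For good $s$, the point $y_j+sn_G$ is in contact with every $z=\sum\theta_ix_i\in G$. Indeed, $u+\cc(z,\cdot)\ge\sum\theta_i\ell_i+\cc(z,\cdot)$, with equality at this point, and the right-hand side is constant on $B_R(0)$. It follows that $\tilde v$ is affine on $G$. By monotonicity it also follows that
\begin{equation}\label{mono}
\langle\zeta-sn_G,\,x-z\rangle\ge0\qquad(z\in G,\ s\text{ good})
\end{equation}
whenever $x$ is in contact with $y_j+\zeta\in B_{R/2}(0)$.

If $x$ is interior to $\Sigma_j$ and $\zeta\ne0$, take $z\in\partial\Sigma_j$ on the ray $x+\R_+\zeta$ and a good $s\le\delta$. Then \eqref{mono} gives $|\zeta|\le\delta$. If $x\notin\Sigma_j$, take $z\in\partial\Sigma_j$ on the segment from $x$ to the barycenter of $\Sigma_j$ and a good $s\ge s_0/2$. Then $\langle n_G,x-z\rangle/|x-z|$ is bounded below in terms of the shape of $\Sigma_j$, and \eqref{mono} gives $|\zeta|\ge4r$ for some small $r>0$ independent of $\delta$.

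Fix smooth functions $\chi_j$, equal to $1$ on $B_r(y_j^*)$ and supported in $B_{2r}(y_j^*)$. For small $\delta$ we have shown that $\chi_j\circ T=1_{\Sigma_j}$ and $\nabla\chi_j\circ T=0$ a.e. As $\tilde v$ is affine on each facet of $\Sigma_j$, the divergence theorem gives
\begin{equation}\label{bary}
m_j:=\mm(\Sigma_j)=\int\chi_j\,d\mu,\qquad m_j\,y_j=\int_{\Sigma_j}\nabla\tilde v\,d\mm=\int\chi_j(y)\,y\,d\mu(y).
\end{equation}

\medskip
(iii) For the same reason, $\bar y=\sum_{j\ge1}m_jy_j/\sum_{j\ge1}m_j$ is the gradient of the affine interpolant of $\tilde v$ on $\Sigma$. The interpolants on $\Sigma$, $\Sigma_0$ and $\Sigma_1$ agree on $F$. Therefore
\begin{equation}\label{collinear}
(y_0-\bar y)\wedge(y_1-\bar y)=0\qquad\text{for all }\mu\in E_\delta.
\end{equation}
As $\delta\to0$, $y_1-\bar y$ tends to $y_1^*\ne0$. Since $n\ge2$, there is a unit vector $e\perp y_1^*$. For small $\delta$ we then have $e\wedge(y_1-\bar y)\neq0$ on $E_\delta$.

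Put $V(y)=\chi_0(y)\langle e,y\rangle$, and suppose that Lemma \ref{necessary} applies to $V$ and $E_\delta$. By \eqref{aligned} and \eqref{bary}, passing from $\mu_k$ to $\mu_k'$ changes $y_0$ by $\tau_ke+o(\tau_k)$. It changes all $m_j$ and all other $y_j$ by $o(\tau_k)$. Then \eqref{collinear} yields $e\wedge(y_1-\bar y)=0$ at $\mu_*$, a contradiction.
\end{proof}

\subsection{The Curved Case}

Here $\mu$ charges a curve taken from a finite-dimensional family.

\begin{proposition}
Theorem \ref{thm-B} holds if some sectional curvature at some point $o$ is positive.
\end{proposition}

\begin{proof}
(i) Let $e,\xi\in T_o\M$ be orthonormal with $\sec(e,\xi)>0$. Stretching a centered simplex of $e^\perp$ in the direction $\xi$, we find affinely independent $p_1,\dots,p_n\in e^\perp$ with $\sum p_i=0$ and $\sum\Rm(p_i,e,e,p_i)>0$.

For $a=(x_i,\psi_i)_{i\le n}$ write $\ell_i^a=-\cc(x_i,\cdot)-\psi_i$. Let $a^\circ$ be given by $x_i=\exp_o(tp_i)$ and $\ell_i^{a^\circ}(o)=0$, so that $\nabla\ell_i^{a^\circ}(o)=tp_i$. By \eqref{taylor} we can fix a small $t>0$ for which
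\begin{equation}\label{second}
\Hess_o\Big(\cc(o,\cdot)+\frac1n\sum_i\ell_i^{a^\circ}\Big)(e,e)=\frac{t^2}{3n}\sum_i\Rm(p_i,e,e,p_i)+O(t^3)>0 .
\end{equation}
Use normal coordinates $(s,w)\in\R\times e^\perp$ at $o$. For $a$ near $a^\circ$, the set $\{\ell_1^a=\dots=\ell_n^a\}$ is, near $o$, a curve $\gamma_a(s)=(s,w_a(s))$, smooth in $(a,s)$. For probability vectors $\theta$ near $\theta^\circ=(\frac1n,\dots,\frac1n)$ put
$$y=\gamma_a(s),\qquad X=X_a(s,\theta)=\exp_y\Big(\sum_i\theta_i\nabla\ell_i^a(y)\Big).$$
Then $y$ is a critical point of both
$$L=\cc(X,\cdot)+\sum_i\theta_i\ell_i^a\qquad\text{and}\qquad P=\sum_{i,j}(\ell_i^a-\ell_j^a)^2 .$$

The map $X_{a^\circ}$ has an invertible differential at $(0,\theta^\circ)$. Indeed, differentiating $\nabla L(y)=0$ in a direction $(\dot s,\dot\theta)$ with $\dot X=0$ gives $\dot s\,\Hess L(e,\cdot)+t\sum\dot\theta_ip_i=0$. Pairing with $e$ yields $\dot s=0$ by \eqref{second}, and then $\dot\theta=0$.

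At $(a^\circ,0,\theta^\circ)$, the form $\Hess_oP$ is non-negative with kernel $\R e$. So $\Hess_o(L+AP)$ is positive definite for some $A>0$. Hence there is a convex ball $B=B_r(o)$ such that, for all $(a,s,\theta)$ near $(a^\circ,0,\theta^\circ)$, the function $L+AP$ is convex on $B$ and $AP\le\max_i\ell_i^a-\sum\theta_i\ell_i^a$ on $B$. Consequently $y$ minimizes $\cc(X,\cdot)+\max_i\ell_i^a$ on $B$.

Put $b=r^2/10$. Choose an open neighborhood $\mathcal A\times I\times\Theta$ of $(a^\circ,0,\theta^\circ)$ on which the above holds, each $X_a$ is an embedding, and
$$\ell_1^a(y)>-b/2,\qquad\cc(X,y)+\ell_1^a(y)<b,\qquad\cc(X,\cdot)>3b\ \text{ outside }B.$$
Then for every $u\in\K$ with $u\ge\max(\ell_1^a,\dots,\ell_n^a,-2b)$,
\begin{equation}\label{oncurve}
u(\gamma_a(s))=\ell_1^a(\gamma_a(s))\quad\Longrightarrow\quad\gamma_a(s)\in\partial^\cc v(X_a(s,\theta))\ \text{ for all }\theta\in\Theta.
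\end{equation}

\medskip
(ii) Put $h_a(s)=\langle w_a(s),\xi\rangle$. Let $m$ be the largest rank attained on $\mathcal A$ by any map $a\mapsto(h_a(s))_{s\in Z}$ with $Z\subset I$ finite. Let it be attained at $a^*$ by $s_1^*,\dots,s_m^*$, and take one more point $s_0^*\in I$. For $a$ near $a^*$ and $s_j$ near $s_j^*$, the differentials of $h_a(s_1),\dots,h_a(s_m)$ with respect to $a$ are independent, and their span contains the differential of $h_a(s_0)$. By the rank theorem with parameters, $h_a(s_0)$ is locally a smooth function of $h_a(s_1),\dots,h_a(s_m)$ and $s_0,\dots,s_m$. Thus there are disjoint compact intervals $I_j\subset I$ around the $s_j^*$ and a constant $C'$ with
\begin{equation}\label{rank}
|h_a(s_0)-h_{a'}(s_0)|\le C'\sum_{j=1}^m|h_a(s_j)-h_{a'}(s_j)|
\end{equation}
for all $s_j\in I_j$ and all $a,a'$ near $a^*$.

\medskip
(iii) Add a floor at depth $b$ to $\ell_1^{a^*},\dots,\ell_n^{a^*}$. None of these $n$ functions is discarded, since at $\gamma_{a^*}(0)$ they agree, exceed $-b$ and have affinely independent gradients. Let $\mu\in E_\delta$ with $\delta$ small, and put $a=a(\mu)=(x_i,v(x_i))_{i\le n}$. Then $u\ge-2b$, and $u_N=\ell_1^a$ on $\gamma_a(I)$. As $\cH(\{u>u_N\})<\delta$, the premise of \eqref{oncurve} holds on a subset $Z_j\subset I_j$ of positive measure. Hence
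$$\mu(\gamma_a(I_j))\ge\mm\big(X_a(Z_j\times\Theta)\big)>0\qquad(j=0,\dots,m).$$
Let $\sigma_j(\mu)$ be the restriction of $\mu$ to $\gamma_{a(\mu)}(I_j)$. By Lusin's theorem, all $\sigma_j$ are weakly continuous on a compact set $E\subset E_\delta$ of positive measure.

Put $g_a(s,w)=\langle w,\xi\rangle-h_a(s)$. Choose a smooth $V$ which equals $g_{a^*}$ near $\gamma_{a^*}(I_0)$ and vanishes near $\gamma_{a^*}(I_j)$ for $j\ge1$. It does not depend on $\delta$. For small $\delta$ we have $\nabla V=0$ on $\gamma_a(I_j)$ for $j\ge1$, and $\langle\nabla g_a,\nabla V\rangle\ge c_0>0$ on $\gamma_a(I_0)$.

Suppose that Lemma \ref{necessary} applies to $V$ and $E$. Write $a_k=a(\mu_k)$ and $a_k'=a(\mu_k')$. Consider the restriction of $\pi_k$ to $\{y\in\gamma_{a_k}(I_j),\ y'\notin\gamma_{a_k'}(I_j)\}$. Any weak limit lives on the diagonal, and its marginal is dominated both by $\sigma_j(\mu_*)$ and by $\mu_*-\sigma_j(\mu_*)$. These two measures are mutually singular, so the limit is zero.

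Thus the $\pi_k$-measure of $\gamma_{a_k}(I_j)\times\gamma_{a_k'}(I_j)$ stays bounded away from zero. By \eqref{aligned}, this set contains a pair $(y,y')$ with $\log_yy'=\tau_k\nabla V(y)+o(\tau_k)$. Writing $y'=\gamma_{a_k'}(s_j)$, we get
$$h_{a_k'}(s_j)-h_{a_k}(s_j)=g_{a_k}(y')-g_{a_k}(y)=\tau_k\langle\nabla g_{a_k},\nabla V\rangle(y)+o(\tau_k).$$
This is $o(\tau_k)$ for $j\ge1$ and at least $(c_0-o(1))\tau_k$ for $j=0$, contradicting \eqref{rank}.
\end{proof}

\begin{question}
Is $\cE^0_\W$ also non-closable in the remaining case, where $\M$ has non-positive curvature and no flat open subset?
\end{question}

\paragraph{Related Results}
\begin{itemize}
\item[(i)] For $n=1$, von Renesse and Sturm \cite{RS09} derive closability from the quasi-invariance of $\PP^\beta$ under diffeomorphisms. D\"oring and Stannat \cite{DSt} prove a spectral gap and a logarithmic Sobolev inequality. Their gap is at least proportional to $\beta$; our proof does not give this dependence.
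\item[(ii)] Dello Schiavo \cite{DS} obtains a closable form, and a different diffusion, by using $\Q^\beta$ instead of $\PP^\beta$ as the reference measure. By Theorem \ref{thm-B}, closability does not survive conjugation of the reference measure.
\end{itemize}

\section{Moving the Masses}

\subsection{Conjugates of Line Segments}

In this subsection and the next, $\M$ has the averaging property. The first lemma improves \eqref{stab2} to a one-sided Lipschitz bound. The device of mixing with an auxiliary solution is borrowed from the theory of the complex Monge--Amp\`ere equation, cf.~\cite{GLZ}.

\begin{lemma}\label{onesided}
Let $v,v'\in\K$, let $\nu=\MA(v)$ be discrete, and let $\MA(v')\ge e^{-\delta}\nu$ for some $\delta>0$. Then $h=v'-v$ satisfies
$$\int(\max h-h)\,d\nu\le C\delta.$$
\end{lemma}

\begin{proof}
For $a>0$ put $F=\{\max h-h\ge a\}$ and $\tau=\nu(F)$, and assume $\tau\ge\delta$. Then $\tau<1$, since otherwise Lemma \ref{compare} would give $\max h=\max_Fh$. Let $v''\in\K$ solve $\MA(v'')=(1-\tau)^{-1}\nu|_{\M\setminus F}$. Put $\theta=\delta/\tau$ and $w=(1-\theta)v'+\theta v''$. By Lemma \ref{BM},
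$$\MA(w)\ge e^{-\delta}(1-\tau)^{-\theta}\,\nu\ge\nu\qquad\text{on }\M\setminus F.$$
So $w-v=h+\theta(v''-v')$ attains its maximum on $F$. With \eqref{stab2}, this gives
$$a\le\theta\,\osc(v''-v')\le C\theta\,(\tau+\delta)^\alpha\le C\delta\,\tau^{\alpha-1}.$$
Hence in all cases $\tau\le\delta+\min\{1,(C\delta/a)^{1/(1-\alpha)}\}$. Integrate over $0<a\le\osc h\le C$.
\end{proof}

\begin{theorem}\label{segment}
Let $\nu^0,\nu^1\in\cP(\M)$ be discrete, and put
$$\nu_s=\frac{\nu^0+e^s\nu^1}{1+e^s},\qquad\mu_s=(\nu_s)^\cc\qquad(s\in\R).$$
Then $(\mu_s)$ is locally absolutely continuous w.r.t.~$\W_2$, and
$$\int_\R e^{\alpha|s|/2}\,|\dot\mu_s|^2\,ds\le C .$$
\end{theorem}

\begin{proof}
Fix $s_0$, put $\epsilon=e^{-|s_0|}$, and let $s$ range over $[s_0-2,s_0+2]$. There $\nu_{s_0}\le e^2\nu_s$ and $\W_1(\nu_s,\nu_{s_0})\le C\epsilon$. Normalize the potentials by $\int v_s\,d\nu_{s_0}=0$. By \eqref{stab2}, $v_s$ is continuous in $s$ and $\|v_s-v_{s_0}\|_\infty\le C\epsilon^\alpha$.

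At each atom, the numerator of $\nu_s$ is log-convex in $s$. The second derivative of $\log(1+e^s)$ is at most $e^2\epsilon$. So Lemma \ref{BM} gives
$$\MA\big(\tfrac12v_{s+h}+\tfrac12v_{s-h}\big)\ge e^{-4\epsilon h^2}\nu_s .$$
The function $q=\frac12v_{s+h}+\frac12v_{s-h}-v_s$ has mean zero under $\nu_{s_0}$. By Lemma \ref{onesided},
$$\max q=\int(\max q-q)\,d\nu_{s_0}\le e^2\int(\max q-q)\,d\nu_s\le C\epsilon h^2 .$$
Thus $w_s=v_s-C\epsilon(s-s_0)^2$ is concave in $s$, and Proposition \ref{saddle} yields
$$\int_{s_0-1}^{s_0+1}|\dot\mu_s|^2ds\le Ce^{-\alpha|s_0|}.$$
Multiply by $e^{\alpha|s_0|/2}$ and sum over the integers $s_0$.
\end{proof}

\subsection{The Spectral Gap}

In view of Lemma \ref{examples}, the next result contains Theorem \ref{thm-C}.

\begin{theorem}
If $\M$ has the averaging property, then there is a constant $C_\beta$ with $\Var_{\PP^\beta}(f)\le C_\beta\,\cE_\W(f)$ for all $f\in L^2(\PP^\beta)$.
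\end{theorem}

\begin{proof}
The variance is continuous on $L^2$. So it suffices to treat cylinder functions $f$, with $\cE^0_\W$ in place of $\cE_\W$. Put $g=\|\nabla_\W f\|$.

Choose an integer $k\ge2$ with $\epsilon=\beta/k\le\alpha/2$. Let $\eta_1,\dots,\eta_k$ be independent gamma random measures with shape $\epsilon\mm$, and let $\eta$ be their sum. Recall that a gamma random measure with shape $b\,\mm$ has a ${\rm Gamma}(b)$ total mass, and that its normalization has law $\Q^b$ and is independent of that mass \cite{Ferguson}. In particular $\nu=\eta/\eta(\M)$ has law $\Q^\beta$. Let $\nu^{(j)}$ be the normalization of $\eta-\eta_j$. It does not depend on $\eta_j$, so the Efron--Stein inequality gives
\begin{equation}\label{ES}
\Var_{\PP^\beta}(f)\le\sum_{j=1}^k\EE\Big[\big|f(\nu^\cc)-f\big((\nu^{(j)})^\cc\big)\big|^2\Big].
\end{equation}

Fix $j$, and apply Theorem \ref{segment} with $\nu^0=\nu^{(j)}$ and $\nu^1=\eta_j/\eta_j(\M)$. Then $\nu=\nu_Y$, where $Y=\log\big(\eta_j(\M)/(\eta-\eta_j)(\M)\big)$ is independent of $(\nu^0,\nu^1)$ and has the density
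$$p(s)=\frac{\Gamma(\beta)}{\Gamma(\epsilon)\Gamma(\beta-\epsilon)}\,\frac{e^{\epsilon s}}{(1+e^s)^\beta}.$$
As $\mu_s\to(\nu^0)^\cc$ for $s\to-\infty$, the Cauchy--Schwarz inequality yields
$$\big|f(\mu_Y)-f((\nu^0)^\cc)\big|^2\le\Big(\int_{-\infty}^Yg(\mu_s)\,|\dot\mu_s|\,ds\Big)^2\le C\int_{-\infty}^Yg(\mu_s)^2\,e^{-\epsilon|s|}\,ds .$$
The density $p(s)$ is comparable to $e^{\epsilon s}$ for $s\le0$ and to $e^{-(\beta-\epsilon)s}$ for $s\ge0$. Hence $e^{-\epsilon|s|}\,{\rm Prob}(Y>s)\le C_\beta\,p(s)$ for all $s$. The $j$-th term in \eqref{ES} is therefore at most
$$C_\beta\,\EE\int_\R g(\mu_s)^2\,p(s)\,ds=C_\beta\,\EE\big[g(\nu^\cc)^2\big]=2C_\beta\,\cE^0_\W(f).\qedhere$$
\end{proof}

\subsection{Motion without Symmetries}

In general, a change of the masses affects the potential on all of $\M$. To confine it to the ball of Lemma \ref{local}, we prescribe the \emph{values} of $v$ at finitely many large atoms and the \emph{masses} of all other atoms.

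\begin{proof}[Proof of Theorem \ref{thm-D}]
Take $o,\kappa,R$ as in Lemma \ref{local}, and put $\varrho=R/10$ and $\eta=\varrho^2/4$. By \eqref{short}, points in contact for a potential of oscillation at most $2\eta$ have distance at most $\varrho$. Moreover,
\begin{equation}\label{far}
\phi_{x,z}(p)<-2\eta\qquad\text{if }|p|\le\varrho\text{ and }\dd(x,z)\ge R.
\end{equation}

(i) \emph{A good event.} The potential of $\mm$ is constant, and $\Q^\beta$ has full support \cite[Sect.~3.3]{St24}. Write $\nu=t_1\delta_{x_1}+(1-t_1)\nu'$ with an independent $\nu'\sim\Q^\beta$. By \eqref{stab2}, with positive probability $\osc v<\eta$ and $x_1\in B_\varrho(o)$. Almost surely $\sup_{i\ge2}\ell_i=u$, since the atoms accumulate at $x_1$. By Theorem \ref{content} we can thus fix $N\ge2$ such that, with positive probability,
\begin{equation}\label{event}
\osc v<\eta,\qquad x_1\in B_\varrho(o),\qquad \underline u:=\max_{2\le i\le N}\ell_i>u-\eta,\qquad H_N<\varrho.
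\end{equation}

(ii) \emph{Coordinates.} Condition on $x_1,\dots,x_N$ and on $\rho=\sum_{k>N}\lambda_k\delta_{x_k}$. By stick-breaking, $\vec\lambda=(\lambda_1,\dots,\lambda_N)$ then has a positive continuous density on the open simplex $\{\sum_i\lambda_i=1-r_N\}$. Normalize $v(x_N)=0$ and put $\vec\psi=(v(x_i))_{i<N}$. By \eqref{stab1},
$$|\vec\lambda-\vec\lambda'|^2+|\vec\psi-\vec\psi'|^2\le C'\,|\vec\lambda-\vec\lambda'|\,|\vec\psi-\vec\psi'|,$$
where $C'$ depends only on $\M$, the points $x_i$ and a lower bound for $\lambda_1,\dots,\lambda_N$. So $\vec\lambda\mapsto\vec\psi$ is injective and locally bi-Lipschitz. By invariance of domain its image is open in $\R^{N-1}$. On this image, $\vec\psi$ has a density which is locally bounded above and away from zero.

Let $\nu$ satisfy \eqref{event}. Moving $\vec\psi$ along the first axis, we obtain $v_s\in\K$, $0\le s\le s_1$, with $v_0=v$ and
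\begin{gather*}
e^{\kappa v_s(x_1)}=e^{\kappa v(x_1)}+s,\qquad v_s(x_i)=v(x_i)\quad(2\le i\le N),\\
\MA(v_s)=\rho\quad\text{outside }F:=\{x_1,\dots,x_N\}.
\end{gather*}
For small $s_1$, Lemma \ref{compare} gives $v\le v_s\le v+\eta$. Hence $u^s:=(v_s)^\cc$ satisfies $\underline u\le u^s\le u$.

\medskip
(iii) \emph{Localization.} We claim that $v_s=v$ outside $B_R(o)$. As $H_N<\varrho$, there is a ball $B=B_r(o)$ with $3\varrho<r<4\varrho$ such that $u=u_N$ on $\partial B$. For $k=1$ and for $k>N$ put $G_k=\{\ell_k>\underline u\}$. If $y\in G_k$, then
$$\cc(x_k,y)=\ell_k(x_k)-\ell_k(y)<u(x_k)-u(y)+\eta<2\eta.$$
So $G_k\subset B_\varrho(x_k)$. In particular $G_1\subset B_{2\varrho}(o)$. Thus $u=\underline u$ on $\partial B$, and no $G_k$ meets $\partial B$.

If $G_k$ meets $B$, then $x_k\in B_R(o)$, and $G_k$ is the image under $\exp_{x_k}$ of
$$\big\{|p|<\varrho:\ \phi_{x_k,x_i}(p)<v(x_i)-v(x_k)\text{ for }2\le i\le N\big\}.$$
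This set is convex by Lemma \ref{local} and \eqref{far}. Hence $G_k$ is connected and contained in $B$. Call $k$ \emph{inner} in this case, and \emph{outer} if $G_k\cap B=\emptyset$. For every $s$, the cell $\partial^\cc v_s(x_k)$ lies in $\{\ell_k\ge\underline u\}$, and so in $G_k$ up to a null set.

Consider $\hat u=\max(u^s,\sup_{k\text{ outer}}\ell_k)\in\K$. It equals $u^s$ in $B$ and $u$ outside $B$. By the last remark on cells, $\exp(\nabla\hat u)$ sends mass $\lambda_k$ to $x_k$ for each $k>N$, and it sends the rest to $F$. The conjugate $\hat v=\hat u^\cc$ satisfies $v\le\hat v\le v_s$. Also $\hat v(x_1)=v_s(x_1)$, because $\partial^\cc v_s(x_1)$ meets $B$. So $\hat v=v_s$ on $F$, and by Lemma \ref{compare} everywhere. Thus $u^s=u$ outside $B$. Since points in contact have distance at most $\varrho$, the claim follows.

\medskip
(iv) \emph{Concavity.} For $s,s'\in[0,s_1]$ define $\bar v$ by
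$$e^{\kappa\bar v}=\tfrac12e^{\kappa v_s}+\tfrac12e^{\kappa v_{s'}}.$$
Then $v\le\bar v\le v+\eta$. For $x\notin B_R(o)$, step (iii) gives $\bar v(x)=v(x)$, and hence $\partial^\cc\bar v(x)\supset\partial^\cc v(x)$.

Now let $x\in B_R(o)$ and $\theta=\frac12e^{\kappa(v_{s'}(x)-\bar v(x))}$. Take $p,p'\in\I_x$ with $\exp_xp\in\partial^\cc v_s(x)$ and $\exp_xp'\in\partial^\cc v_{s'}(x)$, and put $\bar p=(1-\theta)p+\theta p'$. For $z\in B_R(x)$, \eqref{support} and Lemma \ref{local} give
\begin{align*}
e^{\kappa(\bar v(z)-\bar v(x))}&=(1-\theta)\,e^{\kappa(v_s(z)-v_s(x))}+\theta\,e^{\kappa(v_{s'}(z)-v_{s'}(x))}\\
&\ge(1-\theta)\,e^{\kappa\phi_{x,z}(p)}+\theta\,e^{\kappa\phi_{x,z}(p')}\ \ge\ e^{\kappa\phi_{x,z}(\bar p)}.
\end{align*}
For all other $z$, the inequality $\bar v(z)-\bar v(x)\ge\phi_{x,z}(\bar p)$ follows from \eqref{far}. So $\exp_x\bar p\in\partial^\cc\bar v(x)$.

We conclude that $\bar v\in\K$ and, by the Pr\'ekopa--Leindler inequality, that $\MA(\bar v)\ge\rho$. On $F$ we have $\bar v=v_{(s+s')/2}$. Lemma \ref{compare} therefore yields
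$$\tfrac12v_s+\tfrac12v_{s'}\le\bar v\le v_{(s+s')/2}.$$
As $v_s$ is continuous in $s$, it is concave in $s$. By Proposition \ref{saddle}, the curve $\mu_s=\MA(v_s)^\cc$ is absolutely continuous with finite energy on compact subintervals of $(0,s_1)$. It is injective, since $v_s(x_1)-v_s(x_N)$ is strictly increasing.

\medskip
(v) \emph{Conclusion.} Let $(V_i)$ be a sequence of smooth functions which is dense in $\mathcal C(\M)$, and put $f_i(\mu)=\int V_i\,d\mu$. Suppose that $\cE_\W(f_i)=0$ for all $i$. Then there are cylinder functions $f_{i,k}$ such that
$$g=\sum_{i,k}\big(|f_{i,k}-f_i|^2+\|\nabla_\W f_{i,k}\|^2\big)\in L^1(\PP^\beta).$$
By Fubini's theorem in the coordinates $\vec\psi$, we can choose $\nu$ satisfying \eqref{event} with $\int_0^{s_1}g(\mu_s)\,ds<\infty$. Then $f_{i,k}(\mu_s)\to f_i(\mu_s)$ for a.e.~$s$, and for $0<s<s'<s_1$,
$$|f_{i,k}(\mu_{s'})-f_{i,k}(\mu_s)|^2\le\int_s^{s'}\|\nabla_\W f_{i,k}\|^2(\mu_t)\,dt\,\int_s^{s'}|\dot\mu_t|^2dt\longrightarrow0$$
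as $k\to\infty$. So every $f_i$ is constant along the curve, which contradicts its injectivity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-D}]
(i) By the Gauss--Bonnet theorem, such a surface is flat or has a point of positive curvature.

(ii) For $n=1$ every metric is flat. For $n\ge2$, the existence of a point at which all sectional curvatures are positive is a $\mathcal C^2$-open condition. In normal coordinates, a given metric and the round metric differ by $O(|x|^2)$. Gluing in the round metric with a cut-off at scale $\epsilon$ therefore changes the given metric by $O(\epsilon)$ in $\mathcal C^1$.
\end{proof}

By \eqref{taylor}, the convexity in Lemma \ref{local} fails as soon as one sectional curvature at $o$ is negative. Our method thus leaves the following undecided.

\begin{question}
Is $\cE_\W\not\equiv0$ on every closed Riemannian manifold, and in particular on hyperbolic surfaces?
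\end{question}

\end{document}
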